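\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hs}{\hat{\sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\setlist[enumerate]{leftmargin=2.8em,font=\upshape}
\setlist[enumerate,1]{label=(\alph*)}

\begin{document}

\title{On the Anderson--Moore--Vafa equations}
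\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Anderson--Moore--Vafa equations do not follow from the other axioms of modular data, answering a question of Alekseyev, Bruns, Palcoux, and Petrov. Our examples satisfy the Verlinde formula, the balancing equation, the Cauchy theorem, the Frobenius--Schur indicator conditions, Galois symmetry, and the congruence property. The smallest has rank $35$ and dimension $3^5$, and both numbers are optimal among integral data of odd prime power dimension. For every odd prime $p$ we attach a datum to each homogeneous function of degree $2$ on an odd-dimensional vector space over $\FF_p$, and determine exactly which axioms it satisfies. Nonquadratic bent functions then give examples of dimension $p^6$.
\end{abstract}

\maketitle

\section{Introduction}

A quadratic form $q\colon A\to\CC^\times$ on a finite abelian group satisfies
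\begin{equation}\label{eq:cube}
q(a)\,q(b)\,q(c)\,q(a+b+c)=q(a+b)\,q(a+c)\,q(b+c).
\end{equation}
The twists of a modular fusion category obey a version of \eqref{eq:cube} with fusion multiplicities as exponents, obtained by taking determinants in the lantern relation. These are the \emph{Anderson--Moore--Vafa equations} \cite{AM,Vafa}, recalled in \eqref{eq:AMV} below. They imply that the twists are roots of unity \cite[Section 3.1]{BK}, and in classification problems they are used to compute the $T$-matrix from the fusion rules \cite{ABPP}. Our purpose is to decide whether they are already contained in the other conditions usually imposed on the $S$- and $T$-matrices.

The literature does not agree on whether to count the equations among the axioms of modular data. Gannon proposes them as an optional axiom \cite[Section II]{Gannon}, and they are not part of the definition of admissible modular data in \cite{BNRW}. Alekseyev, Bruns, Palcoux, and Petrov include them, along with the Cauchy theorem and conditions on the Frobenius--Schur indicators, and ask whether they can be inferred from the rest of their definition \cite[Section 2.2]{ABPP}. The indicator conditions are the heart of this question. Without them, the Ising $S$-matrix admits infinitely many $T$-matrices which violate the equations, but every one of these is excluded by the second indicator (Example \ref{ex:ising}).

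We call a pair $(S,T)$ \emph{admissible} if it satisfies all the other axioms of \cite{ABPP}, together with Galois symmetry and the congruence property (Section \ref{sec:axioms}). Our main result answers the question in the negative (Theorem \ref{thm:small}, Proposition \ref{prop:optimal}).

\begin{theorem*}
There is an admissible integral datum of rank $35$ and dimension $3^5$, with $T^3=I$, which violates the Anderson--Moore--Vafa equations. Every admissible integral datum of odd prime power dimension which has smaller rank or smaller dimension satisfies them.
\end{theorem*}

The phenomenon is not confined to the prime $3$. Let $p$ be an odd prime, $n\geq3$ an odd integer, and $\beta\colon\FF_p^n\to\FF_p$ any function with $\beta(cv)=c^2\beta(v)$ for all scalars $c$. We construct an integral datum $M(\beta)$ of dimension $p^{2n}$ which satisfies all the axioms except possibly two. The indicator conditions hold exactly when the autocorrelations of $\beta$ are divisible by $p^{(n+1)/2}$, and the Anderson--Moore--Vafa equations hold exactly when $n\geq5$ or $\beta$ is a quadratic form (Theorem \ref{thm:family}). Suitable choices of $\beta$ give the following (Corollaries \ref{cor:bent} and \ref{cor:converse}).

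\begin{corollary*}
For every odd prime $p$, there is an admissible integral datum of dimension $p^6$ which violates the Anderson--Moore--Vafa equations. There is also an integral datum of dimension $p^{10}$ which satisfies these equations and all the other axioms except the indicator conditions.
\end{corollary*}

The closest earlier construction is Cuntz's sequence of modular data with rational $S$- and $T$-matrices \cite[Proposition 5.1]{Cuntz}. Our data $M(\beta)$ have the same shape, with $2$ replaced by an odd prime; for $n=3$ this is also the shape of the modular data of the nonpointed twisted doubles of $(\ZZ/p\ZZ)^3$ \cite{CGR}. What we add is a separate twist on each line of $\FF_p^n$, which the $S$-matrix permits because it vanishes between different lines. The optimality statement adapts an argument of Czenky, Plavnik, and Schopieray \cite[Lemma 3.2]{CPS} from categories to abstract data.

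Our results concern the axioms as listed in Section \ref{sec:axioms}. The data of a category satisfy further constraints, which come from reading the generalized indicators of \cite{NS} as traces of rotation operators (see Remark \ref{rem:scope}). We do not know whether all of those constraints together imply the Anderson--Moore--Vafa equations.

\section{Preliminaries and notation}

\subsection{The axioms}\label{sec:axioms}

Let $\Phi$ be a finite set of \emph{labels}, with a distinguished element $0$ and an involution $i\mapsto i^\ast$ fixing $0$. A \emph{datum} is a pair of complex $\Phi\times\Phi$ matrices $S$ and $T=\diag(\theta_i)$ such that $d_i:=S_{0,i}>0$ for all $i$, $d_0=\theta_0=1$, and $T$ has finite order $N$. Its \emph{rank} is $|\Phi|$ and its \emph{dimension} is $D:=\sum_id_i^2$. It is \emph{integral} if all $d_i$ are integers, and \emph{pointed} if all $d_i$ equal $1$. Let $\zeta_m:=\exp(2\pi\sqrt{-1}/m)$ and let $C$ be the permutation matrix of the involution. A datum is \emph{admissible} if the following hold.

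\begin{enumerate}[label=(M\arabic*)]
\item\label{M:unitary} $S$ is symmetric, $S\overline{S}=D\cdot I$, $S^2=D\cdot C$, and $\theta_{i^\ast}=\theta_i$.
\item\label{M:verlinde} (Verlinde formula) $N_{i,j}^k:=D^{-1}\sum_wS_{i,w}S_{j,w}\overline{S_{k,w}}/d_w\in\ZZ_{\geq0}$.
\item\label{M:balancing} (Balancing) $\theta_i\theta_jS_{i,j}=\sum_kN_{i^\ast,j}^kd_k\theta_k$.
\item\label{M:modular} $(ST)^3=p_+S^2$ and $p_+/\sqrt D$ is a root of unity, where $p_+:=\sum_id_i^2\theta_i$.
\item\label{M:cauchy} All $S_{i,j}/d_j$ lie in $\ZZ[\zeta_N]$, $N$ divides $D^{5/2}$, and $N$ has the same prime factors as the norm of $D$.
\item\label{M:FS} (Indicator conditions) For $m\geq1$ and $k\in\Phi$, the number
\[
\nu_m(k):=\frac1D\sum_{i,j}N_{i,j}^kd_id_j(\theta_i/\theta_j)^m
\]
lies in $\ZZ[\zeta_{\gcd(m,N)}]$. Moreover $\nu_1(k)=\delta_{k,0}$ and $\nu_2(k)=\pm\delta_{k,k^\ast}$.
\item\label{M:galois} The projective representation of $\SL(2,\ZZ)$ defined by $S$ and $T$ factors through $\SL(2,\ZZ/N\ZZ)$. For each $\sigma\in\Gal(\QQ(\zeta_N)/\QQ)$ there is a permutation $\hs$ of $\Phi$ with $\sigma(S_{i,j}/d_j)=S_{i,\hs(j)}/d_{\hs(j)}$ and $\theta_{\hs(j)}=\theta_{\hs(0)}\sigma^2(\theta_j)$.
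\end{enumerate}

Under \ref{M:unitary} and \ref{M:verlinde}, the rule $[i][j]=\sum_kN_{i,j}^k[k]$ defines a commutative ring with unit $[0]$, the \emph{fusion ring}. Its characters are $\chi_w\colon[i]\mapsto S_{i,w}/d_w$ for $w\in\Phi$. We write $\tau$ for the linear form which extracts the coefficient of $[0]$. Then
\begin{equation}\label{eq:tau}
\tau=\frac1D\sum_wd_w^2\chi_w\qquad\text{and}\qquad N_{i,j}^k=\tau([i][j][k^\ast]).
\end{equation}
For labels $i,j,k,l$ set
\[
N_{ijkl}:=\tau([i][j][k][l])=\sum_eN_{i,j}^eN_{k,l}^{e^\ast},\qquad
\Theta(ij|kl):=\prod_e\theta_e^{N_{i,j}^eN_{k,l}^{e^\ast}}.
\]
The Anderson--Moore--Vafa equations are
\begin{equation}\label{eq:AMV}
(\theta_i\theta_j\theta_k\theta_l)^{N_{ijkl}}=\Theta(ij|kl)\,\Theta(ik|jl)\,\Theta(il|jk)\qquad\text{for all }i,j,k,l\in\Phi.
\end{equation}
They are symmetric in the four labels, and both sides equal $1$ when $N_{ijkl}=0$. They hold in every modular fusion category \cite[Section 3.1]{BK}, so a datum which violates them has no categorification.

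The definition of modular data in \cite[Section 2.2]{ABPP} consists of \ref{M:unitary}--\ref{M:FS} and \eqref{eq:AMV}. There \eqref{eq:AMV} is written additively, with $l^\ast$ in place of $l$, and the balancing equation is written in the complex conjugate convention for $S$. We follow \cite{BNRW} on the last point, which affects neither \ref{M:FS} nor \eqref{eq:AMV}.

\subsection{Recognizing data}

We will specify our examples by their fusion rules. The following lemma, whose ingredients are standard, reduces several axioms to the balancing equation.

\begin{lemma}\label{lem:recognition}
Let $(S,T)$ be an integral datum with $S$ symmetric, $S_{i^\ast,j}=\overline{S_{i,j}}$, and $\theta_{i^\ast}=\theta_i$. Let $[i][j]=\sum_kN_{i,j}^k[k]$ be a commutative bilinear product with unit $[0]$, $N_{i,j}^k\in\ZZ_{\geq0}$, and $N_{i,j}^0=\delta_{j,i^\ast}$. Assume that the linear forms $\chi_w\colon[i]\mapsto S_{i,w}/d_w$ are multiplicative and pairwise distinct, and that the equation in \ref{M:balancing} holds for these $N_{i,j}^k$.
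\begin{enumerate}
\item\label{rec:verlinde} \ref{M:unitary}--\ref{M:balancing} hold, and the given product is that of the fusion ring.
\item\label{rec:modular} $(ST)^3=p_+S^2$.
\item\label{rec:FS} $\nu_m(k)=\delta_{k,0}$ if $\gcd(m,N)=1$, and $\nu_m(k)=d_k$ if $N$ divides $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct nonzero multiplicative linear forms are linearly independent. Hence the $\chi_w$ identify the complexified algebra with $\CC^\Phi$, and $\tau=\sum_wc_w\chi_w$ for some scalars $c_w$. The identity $\tau([i][j^\ast])=\delta_{i,j}$ reads $S\Delta\overline S=I$, where $\Delta:=\diag(c_w/d_w^2)$. Thus $\overline SS=\Delta^{-1}$, a diagonal matrix which is Hermitian and so real, and conjugating gives $S\overline S=\Delta^{-1}$. Therefore $S$ commutes with $\Delta$. As no $S_{0,w}$ vanishes, $\Delta$ is scalar, so $\Delta=D^{-1}I$. This gives \ref{M:unitary} and \eqref{eq:tau}, and \ref{rec:verlinde} follows.

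For $m\in\ZZ$ let $\Omega_m:=\sum_id_i\theta_i^m[i]$. Multiply the balancing equation for $(i,w)$ by $d_i$ and sum over $i$. Since $\sum_id_iN_{i^\ast,w}^k=d_wd_k$, we obtain $\chi_w(\Omega_1)=p_+\theta_w^{-1}$. The right side of \ref{M:balancing} is $\tau([i^\ast][j]\Omega_1)$, so \eqref{eq:tau} gives $TST=p_+D^{-1}\overline ST^{-1}S$. Multiplying on the left by $STS$ proves \ref{rec:modular}, and taking determinants shows $|p_+|^2=D$.

Finally, $D\nu_m(k)$ is the coefficient of $[k]$ in $\Omega_m\Omega_{-m}$. We have $\chi_w(\Omega_{-1})=\overline{\chi_w(\Omega_1)}$, so $\Omega_1\Omega_{-1}=D[0]$. As the $d_i$ are rational, the automorphism $\zeta_N\mapsto\zeta_N^m$ turns this into $\Omega_m\Omega_{-m}=D[0]$ for $m$ prime to $N$. If $N$ divides $m$, then $\Omega_m\Omega_{-m}=\Omega_0^2=D\Omega_0$. This proves \ref{rec:FS}.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:pointed}
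For a pointed datum satisfying \ref{M:unitary}--\ref{M:balancing}, the labels form an abelian group under fusion, and $\theta_{gh}\theta_g^{-1}\theta_h^{-1}=S_{g^\ast,h}$ is a bicharacter. So $\theta$ is a quadratic form, and \eqref{eq:AMV} holds because it reduces to \eqref{eq:cube}.
\end{example}

\begin{example}\label{ex:ising}
The Ising $S$-matrix has labels $0,f,x$ with $[f]^2=[0]$ and $[x]^2=[0]+[f]$. It satisfies \ref{M:unitary}--\ref{M:modular} with $\theta_f=-1$ and $\theta_x$ an arbitrary root of unity. Equation \eqref{eq:AMV} for $(x,x,x,x)$ reads $\theta_x^8=-1$. On the other hand $\nu_2(x)=(\theta_x^2+\theta_x^{-2})/\sqrt2$, which equals $\pm1$ if and only if $\theta_x^8=-1$. The eight resulting data are those of the unitary Ising categories, so in this family \ref{M:FS} implies \eqref{eq:AMV}.
\end{example}

\section{Small odd prime power dimension}\label{sec:small}

\subsection{A datum of rank 35}

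Let $\omega:=\zeta_3$ and $V:=\FF_3^2$, with dual space $V^\ast$. The labels are the $9$ elements $g\in V^\ast$, two symbols $y_1,y_{-1}$, and the $24$ pairs $(v,a)$ with $v\in V\setminus\{0\}$ and $a\in\FF_3$. The distinguished label is $0\in V^\ast$. Throughout this subsection $c,c'\in\{1,-1\}$. The duals and twists are
\[
g^\ast=-g,\quad y_c^\ast=y_{-c},\quad(v,a)^\ast=(-v,a),\qquad
\theta_g=1,\quad\theta_{y_c}=\omega,\quad\theta_{(v,a)}=\omega^a.
\]
Let $S$ be the symmetric matrix whose nonzero entries are
\begin{gather*}
S_{g,h}=1,\qquad S_{g,y_c}=3,\qquad S_{g,(v,a)}=3\omega^{-g(v)},\qquad S_{y_c,y_{c'}}=9\omega^{cc'},\\
S_{(v,a),(cv,b)}=3(1+2\omega^c)\,\omega^{-c(a+b)}.
\end{gather*}
Nine labels have dimension $1$ and $26$ have dimension $3$, so $D=3^5$.

\begin{theorem}\label{thm:small}
This datum is admissible and violates \eqref{eq:AMV}.
\end{theorem}

\begin{proof}
Write $U_v:=\sum_a[v,a]$. Define a commutative product by
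\begin{gather*}
[g][h]=[g+h],\qquad[g][y_c]=[y_c],\qquad[g][v,a]=[v,a+g(v)],\\
[y_c]^2=3[y_{-c}],\qquad[y_1][y_{-1}]=\sum_g[g],\qquad[y_c][v,a]=U_v,
\end{gather*}
and
\begin{align}
[v,a][v',b]&=U_{v+v'}\qquad\text{if }v'\neq\pm v,\label{eq:generic}\\
[v,a][-v,b]&=[y_1]+[y_{-1}]+\sum_{g(v)=a-b}[g],\label{eq:opposite}\\
[v,a][v,b]&=[-v,-a-b]+2[-v,-a-b-1].\label{eq:equal}
\end{align}
Then $N_{i,j}^0=\delta_{j,i^\ast}$ and $S_{i^\ast,j}=\overline{S_{i,j}}$. We check the other hypotheses of Lemma \ref{lem:recognition}, using $(1+2\omega^{c})^2=-3$ and $(1+2\omega)(1+2\omega^{-1})=3$.

\emph{Step 1: the characters.} The product preserves dimensions, and it is $V$-graded if $(v,a)$ has degree $v$ and all other labels have degree $0$. For $h\in V^\ast$ we have $\chi_h([i])=d_i\omega^{-h(\deg i)}$, which is therefore multiplicative.

The form $\chi_{y_c}$ sends $[g]\mapsto1$, $[y_{c'}]\mapsto3\omega^{cc'}$, and $[v,a]\mapsto0$. It respects \eqref{eq:opposite} since $3\omega+3\omega^{-1}+3=0$, and it visibly respects the other rules.

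The form $\chi_{(u,e)}$ sends $[g]\mapsto\omega^{-g(u)}$ and $[y_c]\mapsto0$. It sends $[v,a]$ to $(1+2\omega^c)\omega^{-c(a+e)}$ if $u=cv$, and to $0$ if $u\neq\pm v$. In particular it vanishes on $\sum_g[g]$ and on every $U_v$, so only \eqref{eq:opposite} and \eqref{eq:equal} need attention. If $u\neq\pm v$, both sides of both rules are sent to $0$. If $u=cv$, both sides of \eqref{eq:opposite} are sent to $3\omega^{c(b-a)}$, and both sides of \eqref{eq:equal} are sent to $-3\omega^{c(e-a-b)}$. The values listed show that the $35$ forms are distinct.

\emph{Step 2: balancing.} Let $\psi$ be the linear form with $\psi([k])=d_k\theta_k$. We need $\theta_i\theta_jS_{i,j}=\psi([i^\ast][j])$, and both sides are symmetric in $i$ and $j$. If $S_{i,j}=0$, then $[i^\ast][j]$ is some $U_v$, and $\psi(U_v)=0$. In the other cases both sides take the following values.
\[
\begin{array}{c|c@{\qquad\quad}c|c}
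(i,j)&\text{value}&(i,j)&\text{value}\\\hline
(g,h)&1&(y_c,y_{-c})&9\omega\\
(g,y_c)&3\omega&((v,a),(v,b))&3(1+2\omega)\\
(g,(v,a))&3\omega^{a-g(v)}&((v,a),(-v,b))&3(1+2\omega^{-1})\omega^{-a-b}\\
(y_c,y_c)&9&&
\end{array}
\]

\emph{Step 3: admissibility.} Lemma \ref{lem:recognition} gives \ref{M:unitary}--\ref{M:balancing}, and also \ref{M:modular} since $p_+=9+18\omega=\zeta_4\sqrt D$. Here $N=3$, so \ref{M:cauchy} is clear. The only self-dual label is $0$, so \ref{M:FS} follows from Lemma \ref{lem:recognition}\ref{rec:FS}. The group $\SL(2,\ZZ/3\ZZ)$ is the quotient of $\SL(2,\ZZ)$ by the normal closure of $\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)$, and for the nontrivial automorphism of $\QQ(\omega)$ we may take $\hs(j)=j^\ast$. This gives \ref{M:galois}.

\emph{Step 4: failure of \eqref{eq:AMV}.} Let $u,v$ be a basis of $V$ and take
\[
i=j=(u,0),\qquad k=(v,0),\qquad l=(u-v,0).
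\]
All four twists are trivial, so the left side of \eqref{eq:AMV} is $1$. By \eqref{eq:generic}, $[i][k]=U_{u+v}$ and $[j][l]=U_{-u-v}$, so $\Theta(ik|jl)=\Theta(il|jk)=1\cdot\omega\cdot\omega^2=1$. But $[i][j]=[-u,0]+2[-u,-1]$ and $[k][l]=U_u$, so $\Theta(ij|kl)=\omega^{-2}$. The right side of \eqref{eq:AMV} is thus $\omega\neq1$.
\end{proof}

\subsection{Optimality}

Modular fusion categories of Frobenius--Perron dimension $p^a$, with $p$ odd and $a\leq4$, are pointed \cite{CP}. The proof in \cite[Lemma 3.2]{CPS} finds a noncyclic group of invertible objects with trivial twists in any nonpointed example. That argument can be carried out with the data alone, and it also bounds the rank.

\begin{proposition}\label{prop:optimal}
Let $(S,T)$ be an integral datum satisfying \ref{M:unitary}--\ref{M:cauchy}, with $D=p^a$ for an odd prime $p$. If it is not pointed, and in particular if it violates \eqref{eq:AMV}, then $a\geq5$ and its rank is at least $p^3+p^2-1\geq35$.
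\end{proposition}

\begin{proof}
Pointed data satisfy \eqref{eq:AMV} by Example \ref{ex:pointed}, so assume the datum is not pointed. Each $D/d_w^2=\sum_i|\chi_w([i])|^2$ is an algebraic integer, so each $d_w$ is a power of $p$. The order $N$ is a power of $p$ by \ref{M:cauchy}.

The labels of dimension $1$ form a group $G$, which acts on $\Phi$ by $[g][x]=[gx]$. We write $\chi_x(g)$ for $\chi_x([g])$. By \ref{M:balancing} and the symmetry of $S$,
\begin{equation}\label{eq:action}
\theta_{gx}=\theta_g\theta_x\chi_x(g)^{-1}\qquad\text{and}\qquad\chi_{gx}(h)=\chi_g(h)\chi_x(h)
\end{equation}
for $g,h\in G$ and $x\in\Phi$. For a subgroup $E\subset G$ and a character $\phi$ of $E$, let $\Phi_\phi:=\{w\in\Phi:\chi_w|_E=\phi\}$. Applying \eqref{eq:tau} to the idempotent of $\CC[E]$ attached to $\phi$ gives
\begin{equation}\label{eq:component}
\sum_{w\in\Phi_\phi}d_w^2=D/|E|.
\end{equation}
In particular $G$ is a $p$-group.

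Let $R:=\{g\in G:\chi_g|_G=1\}$. For $g\in R$, \eqref{eq:action} with $x=g^\ast$ gives $\theta_g^2=1$, so $\theta_g=1$. Let $x\notin G$. The elements of $G$ occurring in $[x][x^\ast]$ are those which fix $x$, each with multiplicity $1$. Comparing dimensions modulo $p$ shows that the stabilizer of $x$ is nontrivial, and it lies in $R$ by \eqref{eq:action}. If $R$ were cyclic, an element $g\in R$ of order $p$ would fix every $x\notin G$. Then \eqref{eq:action} and the definition of $R$ would give $\chi_x(g)=1$ for all $x\in\Phi$, which is impossible as $[g]\neq[0]$. So $R$ has a subgroup $E\cong(\ZZ/p\ZZ)^2$.

For this $E$, each $\Phi_\phi$ is nonempty and $E$-stable, and $G\subset\Phi_1$. If $\phi\neq1$, then every $E$-orbit in $\Phi_\phi$ carries $p$ distinct twists by \eqref{eq:action}. So $\Phi_\phi$ has at least $p$ elements, each of dimension at least $p$, and \eqref{eq:component} gives $a\geq5$. It follows that $\Phi_1\setminus E$ is nonempty. Every $d_w^2$ is $1$ modulo $p-1$, so $|\Phi_1\setminus E|\equiv p^{a-2}-p^2\equiv0\pmod{p-1}$. Hence the rank is at least $p(p^2-1)+p^2+(p-1)$.
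\end{proof}

\section{Arbitrary odd primes}\label{sec:family}

In this section $p$ is an odd prime, $\zeta:=\zeta_p$, $n\geq3$ is odd, $V:=\FF_p^n$, and $d:=p^{(n-1)/2}$. We fix a function $\beta\colon V\to\FF_p$ with $\beta(cv)=c^2\beta(v)$ for all $c\in\FF_p$ and $v\in V$. A \emph{line} is a one-dimensional subspace of $V$.

\subsection{The construction}

For each line $\ell$, choose a spanning vector $v_\ell$ and an integer $b$ lifting $\beta(v_\ell)$. Set
\[
A_\ell:=\ZZ^2/\big(\ZZ(p,-2b)+\ZZ(0,p)\big),\qquad q(s,t):=\zeta^{st}\zeta_{p^2}^{bs^2},\qquad\deg(s,t):=sv_\ell.
\]
Both maps are well defined on $A_\ell$, and $(A_\ell,q)$ is the familiar metric group of order $p^2$ of a twisted double of $\ZZ/p\ZZ$. We identify the kernel of $\deg$ with the dual space $\ell^\ast$ by sending $(0,t)$ to the functional $v_\ell\mapsto t$. Let $\langle x,y\rangle:=q(x+y)q(x)^{-1}q(y)^{-1}$, a nondegenerate bicharacter. For $\lambda\in\ell^\ast$ and $x\in A_\ell$,
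\begin{equation}\label{eq:local}
q(\lambda)=1,\qquad\langle\lambda,x\rangle=\zeta^{\lambda(\deg x)},\qquad q(x)^p=\zeta^{\beta(\deg x)}.
\end{equation}
Hence, for $0\neq v\in\ell$ and $w\in A_\ell\setminus\ell^\ast$,
\begin{equation}\label{eq:fiber}
\sum_{\deg x=v}q(x)=0,\qquad\sum_{\deg x=v}\langle x,w\rangle=0,\qquad\prod_{\deg x=v}q(x)=\zeta^{\beta(v)},
\end{equation}
where the last identity uses that $p$ is odd.

The datum $M(\beta)$ has label set
\[
\Phi:=V^\ast\sqcup\bigsqcup_\ell\,(A_\ell\setminus\ell^\ast),
\]
with distinguished label $0\in V^\ast$ and involution $i^\ast:=-i$. We write $g,h$ for labels in $V^\ast$, to which we assign degree $0$, and $x,y,w$ for the others. Two of the latter are \emph{collinear} if they lie in the same $A_\ell$. Set $\theta_g:=1$ and $\theta_x:=q(x)$, and let $S$ be the symmetric matrix with
\[
S_{g,h}:=1,\qquad S_{g,x}:=d\,\zeta^{-g(\deg x)},\qquad
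S_{x,y}:=\begin{cases}d^2\langle x,y\rangle^{-1}&\text{if $x,y$ are collinear},\\0&\text{otherwise.}\end{cases}
\]
The labels of any given degree have squared dimensions summing to $p^n$. So $M(\beta)$ has dimension $p^{2n}$, and its rank is $p^{n+1}+p^n-p$.

\begin{theorem}\label{thm:family}
Let $\beta$ be as above.
\begin{enumerate}
\item\label{fam:basic} $M(\beta)$ satisfies \ref{M:unitary}--\ref{M:cauchy} and \ref{M:galois}.
\item\label{fam:FS} $M(\beta)$ satisfies \ref{M:FS} if and only if, for every nonzero $u\in V$, the autocorrelation
\[
\Gamma_\beta(u):=\sum_{v\in V}\zeta^{\beta(v+u)-\beta(v)}
\]
is divisible by $p^{(n+1)/2}$ in $\ZZ[\zeta]$.
\item\label{fam:AMV} $M(\beta)$ satisfies \eqref{eq:AMV} if and only if $n\geq5$ or $\beta$ is a quadratic form.
\end{enumerate}
\end{theorem}

We prove the three parts in turn.

\subsection{The basic axioms}

\begin{proof}[Proof of Theorem \ref{thm:family}\ref{fam:basic}]
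For $v\neq0$ let $U_v:=\sum_{\deg x=v}[x]$. Define a commutative product by $[g][h]=[g+h]$ and, for $x\in A_\ell\setminus\ell^\ast$, by $[g][x]=[x+g|_\ell]$ and
\begin{equation}\label{eq:fusion}
[x][y]=\begin{cases}
d\,[x+y]&\text{if }y\in A_\ell\text{ and }x+y\notin\ell^\ast,\\
\sum_{g|_\ell=x+y}[g]&\text{if }y\in A_\ell\text{ and }x+y\in\ell^\ast,\\
(d/p)\,U_{\deg x+\deg y}&\text{if }y\notin A_\ell.
\end{cases}
\end{equation}
The structure constants are nonnegative integers as $n\geq3$, and $N_{i,j}^0=\delta_{j,i^\ast}$. The middle sum has $d^2$ terms, so the product preserves dimensions. It is also $V$-graded, so $\chi_h([i])=d_i\zeta^{-h(\deg i)}$ is multiplicative.

The form $\chi_w$ sends $[g]$ to $\zeta^{-g(\deg w)}$. It sends $[x]$ to $d\langle x,w\rangle^{-1}$ if $x$ and $w$ are collinear, and to $0$ otherwise. It respects products with $[g]$ by \eqref{eq:local}, and it clearly respects the first case of \eqref{eq:fusion}. In the second case, both sides are sent to $d^2\langle x+y,w\rangle^{-1}$ if $w\in A_\ell$, and to $0$ if not. In the third case, both sides are sent to $0$ by \eqref{eq:fiber}. The restriction of $\chi_w$ to $V^\ast$ determines $\deg w$, and then $\chi_w$ determines $w$ by nondegeneracy, because $A_\ell\setminus\ell^\ast$ generates $A_\ell$. So the forms $\chi_h$ and $\chi_w$ are pairwise distinct.

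The balancing equation is trivial for $(g,h)$. For $(g,x)$ it says $q(x)\zeta^{-g(\deg x)}=q(x-g|_\ell)$, and for collinear $(x,y)$ it says $q(x)q(y)\langle x,y\rangle^{-1}=q(y-x)$. Both are true. For noncollinear $(x,y)$, both sides vanish by \eqref{eq:fiber}. Also $p_+=p^n$ by \eqref{eq:fiber}, so Lemma \ref{lem:recognition} gives \ref{M:unitary}--\ref{M:modular}. We have $N=p$ if $\beta=0$ and $N=p^2$ otherwise, so \ref{M:cauchy} holds. If $\sigma(\zeta_N)=\zeta_N^c$, then $\hs(j):=cj$ has the properties required in \ref{M:galois}.

It remains to prove the congruence property. Define $\iota_\ell\colon\CC^{A_\ell}\to\CC^\Phi$ on the standard bases by
\[
\iota_\ell(e_x):=e_x\quad(x\notin\ell^\ast),\qquad\iota_\ell(e_\lambda):=\frac1d\sum_{g|_\ell=\lambda}e_g\quad(\lambda\in\ell^\ast).
\]
Let $s_\ell:=p^{-1}(\langle x,y\rangle^{-1})_{x,y\in A_\ell}$ and $t_\ell:=\diag(q(x))_{x\in A_\ell}$. Clearly $T\iota_\ell=\iota_\ell t_\ell$. Using $p^n=pd^2$, we find for every $z\in A_\ell$ that
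\[
p^{-n}S\iota_\ell(e_z)=\frac1{pd}\sum_g\zeta^{-g(\deg z)}e_g+\frac1p\sum_{x\in A_\ell\setminus\ell^\ast}\langle x,z\rangle^{-1}e_x=\iota_\ell(s_\ell e_z).
\]
The matrices $s_\ell,t_\ell$ define the Weil representation of $(A_\ell,q)$. It factors through $\SL(2,\ZZ/N\ZZ)$ because $t_\ell^N=I$; this is the pointed case of \cite[Theorem II]{DLN}. The images of the $\iota_\ell$ span $\CC^\Phi$, since they contain all $e_x$ and all vectors $\sum_g\zeta^{g(v)}e_g$ with $v\in V$. This completes the proof of \ref{M:galois}.
\end{proof}

\subsection{The indicators}

\begin{proof}[Proof of Theorem \ref{thm:family}\ref{fam:FS}]
The only self-dual label is $0$, so Lemma \ref{lem:recognition}\ref{rec:FS} gives the conditions in \ref{M:FS} for all $m$ prime to $p$. Let $m=pc$. Then $\theta_i^m=\zeta^{c\beta(\deg i)}$ by \eqref{eq:local}. If $N_{i,j}^k\neq0$, then $\deg j=\deg k-\deg i$. Moreover $\sum_jN_{i,j}^kd_j=d_id_k$. Summing over $j$, then over the labels $i$ of each degree, and using that $\beta$ is even, we obtain
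\begin{equation}\label{eq:indicator}
\nu_{pc}(k)=\frac{d_k}{p^n}\sum_{v\in V}\zeta^{c(\beta(v+\deg k)-\beta(v))}.
\end{equation}
This equals $d_k$ if $\deg k=0$ or $p$ divides $c$. Otherwise it is the image of $\Gamma_\beta(\deg k)/p^{(n+1)/2}$ under the automorphism $\zeta\mapsto\zeta^c$. The claim follows.
\end{proof}

\subsection{The Anderson--Moore--Vafa equations}

\begin{proof}[Proof of Theorem \ref{thm:family}\ref{fam:AMV}]
Let $i,j,k,l$ be labels with $N_{ijkl}\neq0$, so that their degrees sum to $0$.

\emph{Case 1: one of the labels lies in $V^\ast$.} Say $i=g$. Then $\Theta(ij|kl)=(\theta_j\zeta^{g(\deg j)})^{N_{ijkl}}$, and similarly for the other two factors. Since the degrees of $j,k,l$ sum to $0$, \eqref{eq:AMV} holds.

\emph{Case 2: all four labels lie in the same $A_\ell\setminus\ell^\ast$.} By \eqref{eq:fusion}, $i+j+k+l=0$ in $A_\ell$, and every constituent of $[i][j]$ has twist $q(i+j)$. So $\Theta(ij|kl)=q(i+j)^{N_{ijkl}}$, and \eqref{eq:AMV} follows from \eqref{eq:cube}.

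\emph{Case 3: the degrees are nonzero and do not lie in one line.} We claim that
\begin{equation}\label{eq:channel}
N_{ijkl}=p^{n-2}\qquad\text{and}\qquad\Theta(ij|kl)=\zeta^{p^{n-3}\beta(u)},\qquad\text{where }u:=\deg i+\deg j.
\end{equation}
Suppose first that $u=0$. Then $i,j\in A_\ell$ and $k,l\in A_{\ell'}$ for distinct lines $\ell,\ell'$. The labels contributing to $\Theta(ij|kl)$ are the $p^{n-2}$ functionals with prescribed restrictions to $\ell$ and $\ell'$. Each has exponent $1$ and trivial twist, which proves \eqref{eq:channel}. Now suppose $u\neq0$. At most one of the pairs $(i,j)$ and $(k,l)$ is collinear, as otherwise all four degrees would be multiples of $u$. If one pair is collinear, a single label of degree $u$ contributes, with exponent $d\cdot d/p=p^{n-2}$, and \eqref{eq:channel} follows from \eqref{eq:local}. If neither is, all $p$ labels of degree $u$ contribute, each with exponent $(d/p)^2=p^{n-3}$, and \eqref{eq:channel} follows from \eqref{eq:fiber}.

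Let $v_1,v_2,v_3$ be the degrees of $i,j,k$. By \eqref{eq:local} and \eqref{eq:channel}, equation \eqref{eq:AMV} in Case 3 is equivalent to $p^{n-3}\delta(v_1,v_2,v_3)=0$ in $\FF_p$, where
\begin{multline*}
\delta(v_1,v_2,v_3):=\beta(v_1)+\beta(v_2)+\beta(v_3)+\beta(v_1+v_2+v_3)\\
-\beta(v_1+v_2)-\beta(v_1+v_3)-\beta(v_2+v_3).
\end{multline*}
This is automatic for $n\geq5$, so let $n=3$. By homogeneity, $\delta$ vanishes whenever $v_1,v_2,v_3$ lie in a line or one of $v_1,v_2,v_3,v_1+v_2+v_3$ is zero. Every other triple occurs in Case 3, because the computation of $N_{ijkl}$ in \eqref{eq:channel} used only the conditions on the degrees. Hence \eqref{eq:AMV} holds if and only if $\delta$ vanishes identically. This says that $\beta(v_1+v_2)-\beta(v_1)-\beta(v_2)$ is biadditive, i.e.\ that $\beta$ is a quadratic form.
\end{proof}

\subsection{Consequences}

The function $\beta$ is \emph{bent} if $\Gamma_\beta(u)=0$ for all $u\neq0$. By Theorem \ref{thm:family}, any homogeneous bent function of degree $2$ on $\FF_p^3$ which is not a quadratic form yields an admissible datum violating \eqref{eq:AMV}. The function used below is an instance of the method of \cite{CMM}, which produces bent functions by gluing quadratic functions on parallel hyperplanes.

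\begin{corollary}\label{cor:bent}
For every odd prime $p$, there is an admissible integral datum of rank $p^4+p^3-p$ and dimension $p^6$ which violates \eqref{eq:AMV}.
\end{corollary}

\begin{proof}
Let $n=3$ and $\beta(r,s,t):=rs+\epsilon(s)t^2$, where $\epsilon(0):=-1$ and $\epsilon(s):=1$ for $s\neq0$. Then $\beta(cv)=c^2\beta(v)$. Let $u=(u_1,u_2,u_3)\neq0$ and consider $\beta(v+u)-\beta(v)$ as a function of $v=(r,s,t)$. If $u_2\neq0$, it is a nonconstant affine function of $r$ for fixed $s,t$. If $u_2=0\neq u_3$, it is a nonconstant affine function of $t$ for fixed $r,s$. If $u_2=u_3=0$, it equals $u_1s$. In each case $\Gamma_\beta(u)=0$, so $M(\beta)$ is admissible. On the other hand,
\[
\delta\big((0,1,0),(0,0,1),(1,0,1)\big)=(0-1-1+5)-(1+2-4)=4\neq0,
\]
so $\beta$ is not a quadratic form.
\end{proof}

\begin{corollary}\label{cor:alldims}
Every odd integer $D>0$ which is divisible by $3^5$ or by the sixth power of a prime is the dimension of an admissible integral datum which violates \eqref{eq:AMV}.
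\end{corollary}

\begin{proof}
Take the Kronecker product of the datum in Theorem \ref{thm:small} or Corollary \ref{cor:bent} with the datum of a nondegenerate quadratic form on a cyclic group of suitable odd order. Each of \ref{M:unitary}--\ref{M:galois} passes to products of integral data, and \eqref{eq:AMV} still fails for labels from the first factor.
\end{proof}

Conversely, adding \eqref{eq:AMV} to the axioms does not make the indicator conditions redundant.

\begin{corollary}\label{cor:converse}
For every odd prime $p$, there is an integral datum of dimension $p^{10}$ which satisfies \ref{M:unitary}--\ref{M:cauchy}, \ref{M:galois}, and \eqref{eq:AMV}, but not \ref{M:FS}.
\end{corollary}

\begin{proof}
Let $n=5$ and fix a line $\ell$. Set $\beta(cv_\ell):=c^2$, and $\beta:=0$ outside $\ell$. For $u\notin\ell$, the sets $\ell$ and $\ell-u$ are disjoint, so $\Gamma_\beta(u)=p^5-\alpha$, where $\alpha:=2p-\gamma-\overline\gamma$ and $\gamma:=\sum_{c\in\FF_p}\zeta^{c^2}$. All Galois conjugates of $\gamma$ have absolute value $\sqrt p$. So $\alpha\neq0$, and all its conjugates have absolute value at most $2p+2\sqrt p<p^3$. Thus $p^3$ does not divide $\Gamma_\beta(u)$, and Theorem \ref{thm:family} applies.
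\end{proof}

\begin{remark}\label{rem:scope}
In a modular fusion category, $\nu_m(k)$ is the trace of an operator of finite order on a space of dimension $\tau([k]^m)$, so $|\nu_m(k)|\leq\tau([k]^m)$. This inequality is not among the axioms of \cite{ABPP}. It fails for the datum of Theorem \ref{thm:small}, where $k=(v,0)$ has $\nu_3(k)=3$ and $\tau([k]^3)=1$.

Adding it to the axioms would not change our answer, since it holds for the data of Corollary \ref{cor:bent}. Indeed, by \eqref{eq:indicator} and Lemma \ref{lem:recognition}\ref{rec:FS}, a nonzero indicator of a label $k\neq0$ of those data is of one of two kinds. Either $k\in V^\ast$, $p$ divides $m$, and $\nu_m(k)=1=\tau([k]^m)$; or $k\notin V^\ast$, $p^2$ divides $m$, and $\nu_m(k)=p\leq p^{m-2}=\tau([k]^m)$. We make no such claim for the generalized indicators of \cite{NS}.
\end{remark}

\end{document}
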